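# The Littlewood identity for Robbins polynomials is a sum of residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Höngesberg expressed the sum of all modified Robbins polynomials as a Pfaffian. We give a one-page proof. We adjoin one variable to the Pfaffian and multiply by an explicit product. The residues of the resulting rational function are the terms of the recurrence that determines the sum. As a supplement, we reprove their two companion theorems on diagonally symmetric alternating sign matrices.

## 1. The theorem and earlier proofs

Let $w,x_1,\dots,x_n$ be indeterminates. Write $X=(x_1,\dots,x_n)$, and let $X_m$ be $X$ with $x_m$ omitted. Put

$$
a(x,y)=x+y+wxy,\qquad r(x,y)=1+wx+xy,\qquad N(x,y)=1+(1+w)xy .
$$

The modified Robbins polynomial $R^*_{\mathbf k}(X;1,1,w)$ is

$$
R_{\mathbf k}(X)=\sum_{\sigma\in\mathfrak S_n}\ \prod_{i<j}\frac{r(x_{\sigma(i)},x_{\sigma(j)})}{x_{\sigma(j)}-x_{\sigma(i)}}\ \prod_{i=1}^n x_{\sigma(i)}^{k_i}.
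$$

Define the antisymmetric kernel

$$
K(x,y)=\frac{(y-x)\,N(x,y)}{a(x,y)\,(1-xy)} .
$$

For even $n$, let $P(X)$ be the Pfaffian of the matrix $(K(x_i,x_j))_{1\le i,j\le n}$. For odd $n$, first border this matrix skew-symmetrically by a new first row $(0,1,\dots,1)$. Set $P(\varnothing)=1$.

**Theorem 1** (Fischer–Höngesberg [FH, Theorem 1.1]). *For every $n\ge1$,*

$$
\sum_{0\le k_1<\dots<k_n}R_{\mathbf k}(X)=C(X)\,P(X),\qquad\text{where}\quad
C(X)=\prod_{i=1}^n\frac1{1-x_i}\prod_{i<j}\frac{a(x_i,x_j)}{x_j-x_i}.
$$

The sum is a formal power series, since every monomial of $R_{\mathbf k}$ has degree at least $\sum k_i-\binom n2$ in $X$. No denominator vanishes identically when $w$ is specialized, so the theorem also holds for every value of $w$.

**Earlier proofs.** The first proof in [FH] shows that both sides satisfy recurrence (1) below. For the right side it establishes two auxiliary rational identities by multivariate interpolation [FH, Lemma 4.1]. It then uses them in row and column operations on Pfaffians of orders $n+2$ and $n+3$, with a separate computation for each parity of $n$.

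A second proof, of Izergin–Korepin type, is sketched in [FH]. It needs a degree bound and $n+1$ specializations of each side. For the infinite sum, these specializations take two further inductions.

Fischer and Gangl [FG] proved a generalization to spin Hall–Littlewood functions, again by reducing a recurrence to a polynomial identity proved by interpolation. For $w=-2$, Rimányi [R] proved refined identities by interpolation at $0$, $1$ and reciprocal pairs, using residue identities to cancel apparent poles. Gavrilova and Korotkikh [GK] derived related Littlewood identities from reflection equations for fused vertex models.

**What is new.** We keep the easy recurrence (1) from [FH] and replace the rest of the proof by one application of the residue theorem. Using residues in an auxiliary variable is a familiar way to verify such a recurrence when the answer is a product; see Tracy and Widom [TW, §VI]. The step that appears to be new is to put the Pfaffian itself, with one more variable, into the integrand. Its zeros cancel the unwanted poles, and its residues are the smaller Pfaffians in the recurrence. No interpolation, auxiliary summation identity, row reduction or specialization of the infinite sum is needed.

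Section 2 is the complete proof. Section 3 is a supplement on the other two main theorems of [FH] and is not used for Theorem 1.

## 2. Proof of Theorem 1

**Step 1. The recurrence.** Let $F(X)$ be the sum in the theorem, with $F(\varnothing)=1$. Raising every $k_i$ by one multiplies $R_{\mathbf k}$ by $x_1\cdots x_n$. Hence the terms with $k_1\ge1$ add up to $x_1\cdots x_nF(X)$. In the terms with $k_1=0$, group the permutations by $m=\sigma(1)$ and lower $k_2,\dots,k_n$ by one. This gives

$$
(1-x_1\cdots x_n)\,F(X)=\sum_{m=1}^n F(X_m)\prod_{i\ne m}\frac{x_i\,r(x_m,x_i)}{x_i-x_m}. \tag{1}
$$

This recurrence determines $F$, so it suffices to show that $CP$ satisfies it.

**Step 2. One more variable.** Let $\varepsilon=1$ for even $n$ and $\varepsilon=0$ for odd $n$. Expanding $P(z,X)=P(z,x_1,\dots,x_n)$ along the row of $z$ gives

$$
P(z,X)=\varepsilon P(X)+\sum_{m=1}^n(-1)^{m-1}K(z,x_m)\,P(X_m). \tag{2}
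$$

We also have $\sum_m(-1)^{m-1}P(X_m)=(1-\varepsilon)P(X)$. For odd $n$ this is the expansion of $P(X)$ along its border. For even $n$, expand each $P(X_m)$ along its border; every Pfaffian with two variables omitted then occurs twice, with opposite signs.

Since $K(0,y)=1$ and $K(1,y)=-1$, we obtain the first two of the evaluations

$$
P(0,X)=P(X),\qquad P(1,X)=(-1)^nP(X),\qquad P(x_i,X)=0. \tag{3}
$$

The third holds because two rows coincide.

**Step 3. The residues.** Consider the following rational function of $z$ over $\mathbb Q(w,X)$:

$$
\Phi(z)=\frac{P(z,X)}{z(1-z)}\prod_{i=1}^n\frac{x_i(1-zx_i)}{x_i-z}.
$$

By (2), $P(z,X)$ is bounded at infinity. Its only possible poles are simple, and lie at the points $1/x_m$ and at the roots

$$
z_m=-\frac{x_m}{1+wx_m}\qquad\text{of}\qquad a(z,x_m)=x_m(1-z/z_m).
$$

In $\Phi$, the poles at $1/x_m$ are cancelled by the product, and the poles of the product are cancelled by the zeros in (3). So $\Phi$ has at most simple poles at $0,1,z_1,\dots,z_n$, and no others. As $\Phi(z)=O(z^{-2})$ at infinity, its residues sum to zero.

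By (3), the residue at $0$ is $P(X)$ and the residue at $1$ is $-x_1\cdots x_nP(X)$.

Only the $m$th summand of (2) has a pole at $z_m$. Its contribution to $\Phi$ is

$$
(-1)^{m-1}P(X_m)\cdot\frac{N(z,x_m)}{z(1-z)(1-z/z_m)}\cdot\prod_{i\ne m}\frac{x_i(1-zx_i)}{x_i-z}.
$$

Since $N(x,y)=a(x,y)+(1-x)(1-y)$, we have $N(z_m,x_m)=(1-z_m)(1-x_m)$. The middle factor therefore has residue $-(1-x_m)$ at $z_m$. Moreover,

$$
\frac{1-z_mx_i}{x_i-z_m}=\frac{r(x_m,x_i)}{a(x_m,x_i)}.
$$

The vanishing of the sum of the residues thus reads

$$
(1-x_1\cdots x_n)\,P(X)=\sum_{m=1}^n(-1)^{m-1}(1-x_m)\,P(X_m)\prod_{i\ne m}\frac{x_i\,r(x_m,x_i)}{a(x_m,x_i)}.
$$

Multiply this by

$$
C(X)=C(X_m)\,\frac{(-1)^{m-1}}{1-x_m}\prod_{i\neq m}\frac{a(x_m,x_i)}{x_i-x_m}.
$$

The result is (1) with $CP$ in place of $F$. This proves Theorem 1. ∎

## 3. Supplement: the two companion theorems

Theorems 1.3 and 1.4 of [FH] relate $P$ to diagonally symmetric alternating sign matrices (DSASMs). Both are derived there from formulas of Behrend, Fischer and Koutschan [BFK], the second through a long chain of Pfaffian transformations.

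We observe that a second weighting of DSASMs has the same partition function as the weighting in [FH], which makes those transformations unnecessary. We compute both partition functions by the standard Izergin–Korepin method, as in [K, BFK], and include the details so that nothing has to be quoted.

### 3.1. Two weightings

Let $A$ be a DSASM of order $n$, and let $\nu_i$ be the number of entries $-1$ in row $i$. Put

$$
p_{ij}=\sum_{l<j}A_{il},\qquad q_{ij}=\sum_{l<i}A_{lj}.
$$

Both lie in $\{0,1\}$. Call a zero entry $A_{ij}$ *even* if $p_{ij}=q_{ij}$ and *odd* otherwise. Diagonal zeros are even. In the six-vertex pictures of [FH], the odd zeros are the vertices whose arrows point north and west, or south and east.

Let $b(x,y)=1-xy$ and $h(x)=1+wx+x^2$. Give $A$ the weight

$$
\prod_i h(x_i)^{\nu_i}\prod_{A_{ii}=0}g(x_i)\prod_{\substack{i<j\\ \text{even zero}}}\alpha(x_i,x_j)\prod_{\substack{i<j\\ \text{odd zero}}}\beta(x_i,x_j), \tag{4}
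$$

where $\alpha,\beta,g$ come from either row of the following table. The last two columns are used in the proof.

| | $\alpha$ | $\beta$ | $g(x)$ | $\rho$ | $d$ |
|---|---|---|---|---|---|
| I | $a$ | $b$ | $\sqrt{w+2}\,x$ | $r(y,x)$ | $x-y$ |
| II | $b$ | $a$ | $1-x$ | $r(x,y)$ | $y-x$ |

Let $Z^{\rm I}$ and $Z^{\rm II}$ be the sums of these weights over all $A$. Row $i$ has $2\nu_i+1$ nonzero entries, so (4) has degree $n-1$ in each $x_i$.

Put $\eta=\sqrt h$. By the same count, the factor $\prod_i h(x_i)^{\nu_i}$ can be distributed over the entries: assign $\eta(x_i)\eta(x_j)$ to each nonzero $A_{ij}$ with $i<j$, and $1/\eta(x_i)$ to each zero $A_{ii}$.

The weights of [FH, Table 1] are those of I in this local form, except that $\sqrt{-h}$ replaces $\eta$ and each diagonal $-1$ carries a sign. The first change multiplies (4) by $(-1)^{\sum\nu_i}$, which cancels the second because $A$ is symmetric. Hence $Z^{\rm I}$ is the partition function $Z_{\rm DSASM}$ of [FH].

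**Theorem 2.** *We have $Z^{\rm I}=Z^{\rm II}=\mathcal Z$, where*

$$
\mathcal Z(X)=P(X)\prod_{i<j}\frac{a(x_i,x_j)\,b(x_i,x_j)}{x_j-x_i}.
$$

With Theorem 1, this gives [FH, Theorem 1.3]:

$$
F(X)=Z_{\rm DSASM}(X)\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}.
$$

*Proof.* Let $Z$ be either partition function. Write $c(x,y)=\eta(x)\eta(y)$ and $\kappa=g/\eta$. Omitted arguments of $\alpha,\beta,c$ are $(x,y)$. In the bases $0,1$ and $00,01,10,11$, define

$$
B(x)=\begin{pmatrix}\kappa(x)&1\\1&\kappa(x)\end{pmatrix},\quad
L(x,y)=\begin{pmatrix}\alpha&0&0&c\\0&\beta&0&0\\0&0&\beta&0\\c&0&0&\alpha\end{pmatrix},\quad
E=\begin{pmatrix}\rho&0&0&0\\0&c&d&0\\0&d&c&0\\0&0&0&\rho\end{pmatrix}.
$$

Read the entries $A_{ij}=A_{ji}$ with $i\le j$ in lexicographic order, and let bit $i$ record the current sum of row $i$. With subscripts indicating the bits acted on, and factors ordered from left to right, we get

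$$
Z=\langle0\cdots0|\ \prod_{i=1}^n\Big(B_i(x_i)\prod_{j>i}L_{ij}(x_i,x_j)\Big)\ |1\cdots1\rangle. \tag{5}
$$

*Symmetry.* Put $T(x,y)=L_{13}(x,z)L_{23}(y,z)$ and $M(x,y)=B_1(x)L_{12}(x,y)B_2(y)$. We verify the Yang–Baxter and reflection equations

$$
E_{12}\,T(x,y)=T(y,x)\,E_{12},\qquad E\,M(x,y)=M(y,x)\,E. \tag{6}
$$

All these matrices are invariant under flipping every bit. Both $T$ and $E_{12}$ conserve $s_1+s_2-s_3$, where $s_1,s_2,s_3$ are the bits. For the first equation it therefore suffices to consider the state $001$, where it is trivial, and the span of $000,011,101$. On this span, with subscripts $x,y$ standing for the arguments $(x,z),(y,z)$,

$$
T(x,y)=\begin{pmatrix}\alpha_x\alpha_y&\alpha_xc_y&c_x\beta_y\\ \beta_xc_y&\beta_x\alpha_y&0\\ c_x\alpha_y&c_xc_y&\alpha_x\beta_y\end{pmatrix},\qquad
E_{12}=\begin{pmatrix}\rho&0&0\\0&c&d\\0&d&c\end{pmatrix}.
$$

Comparing entries leaves three conditions,

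$$
\rho\alpha_x-d\beta_x=h(x)\alpha_y,\qquad
\rho\beta_y-d\alpha_y=h(y)\beta_x,\qquad
\alpha_x\beta_y-\alpha_y\beta_x=d\,h(z). \tag{7}
$$

They hold in case I by direct expansion. Case II is case I with $\alpha\leftrightarrow\beta$ and $x\leftrightarrow y$.

For the second equation, write $\kappa=\kappa(x)$ and $\kappa'=\kappa(y)$. Rows $00$ and $01$ of $M(x,y)$ are

$$
\begin{pmatrix}\kappa\kappa'\alpha&\kappa\alpha&\kappa c+\kappa'\beta&\kappa\kappa'c+\beta\\
\kappa\beta+\kappa'c&\kappa\kappa'\beta+c&\alpha&\kappa'\alpha\end{pmatrix}, \tag{8}
$$

and flipping the bits gives the other rows. Comparing entries leaves

$$
\kappa(\rho\alpha-d\beta)=\kappa'c\,(\alpha+d),\qquad
\kappa c\,(\rho-\beta)=\kappa'(c^2+d\alpha-\rho\beta).
$$

Use the first equation of (7) at $z=y$ and the second at $z=x$. The conditions become

$$
g(x)\,\alpha(y,y)=g(y)(\alpha+d),\qquad g(x)(\rho-\beta)=g(y)\big(h(x)-\beta(x,x)\big).
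$$

After division by $g(x)g(y)$, both sides of the first equal $(2+wy)/\sqrt{w+2}$ in case I and $1+y$ in case II. Both sides of the second equal $(w+2x)/\sqrt{w+2}$ in case I and $1-x+wx$ in case II. This proves (6).

Now let $j=i+1$. Commuting factors that act on different bits, we can group the factors of (5) involving bit $i$ or $j$ into the blocks $L_{ki}L_{kj}$ for $k<i$, then $B_iL_{ij}B_j$, then $L_{ik}L_{jk}$ for $k>j$. Note that $L$ is symmetric in its two bits and in its two arguments. By (6), $E_{ij}$ passes through every block and exchanges $x_i$ with $x_j$. It acts as the scalar $\rho\ne0$ on both end vectors. Hence $Z$ is symmetric.

*Specializations.* The function $\mathcal Z$ is also symmetric. By (2) and (3), it is a polynomial in $x_1$ of degree at most $n-1$. We show that $Z$ and $\mathcal Z$ obey the same two reductions.

First let $\zeta\in\{0,1\}$ be the root of $g$. At $x_1=\zeta$ only matrices with $A_{11}=1$ contribute, so

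$$
Z(\zeta,x_2,\dots,x_n)=Z(x_2,\dots,x_n)\prod_{j\ge2}\beta(\zeta,x_j).
$$

The same holds for $\mathcal Z$ by (3), because $a(0,t)=t$ and $b(1,t)=-(t-1)$.

Next specialize $x_1$ so that $\alpha(x_1,x_2)=0$. The third entry of the first row of (8) is $\big(g(x)h(y)+g(y)\beta\big)/\eta(y)$. Its numerator is $\sqrt{w+2}\,\alpha$ in case I and $(1+y+wy)\alpha$ in case II. The fourth entry is $g(x)g(y)+\beta=N(x,y)$ in both cases. So this row becomes $(0,0,0,N)$.

After the block $B_1L_{12}B_2$ the state is therefore $110\cdots0$, and each $L_{1j}$ and $L_{2j}$ with $j\ge3$ contributes a factor $\beta$. Thus

$$
Z(X)=N(x_1,x_2)\,Z(x_3,\dots,x_n)\prod_{j\ge3}\beta(x_1,x_j)\beta(x_2,x_j).
$$

The same holds for $\mathcal Z$. Indeed, only the term containing $K(x_1,x_2)$ survives in the expansion (2), and

$$
\alpha(x_1,t)\,\alpha(x_2,t)-(t-x_1)(t-x_2)=\alpha(t,t)\,\alpha(x_1,x_2)=0.
$$

Both functions equal $1$ for $n\le1$. By induction and symmetry, they agree at $n$ distinct values of $x_1$, namely $\zeta$ and the roots of $\alpha(x_1,x_j)$ for $j\ge2$. Hence they are equal. ∎

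### 3.2. The highest coefficient

**Corollary 3** ([FH, Theorem 1.4]). *Let $o(A)$ be the number of odd zeros above the diagonal of $A$, and let*

$$
H(u,v)=\frac{(v-u)(1+uv+w)}{(1-uv)(w-u-v)}.
$$

*With $\varepsilon$ as in Section 2, the coefficient of $(x_1\cdots x_n)^{n-1}$ in $Z_{\rm DSASM}$ equals*

$$
\sum_A w^{o(A)}\;=\;w^{\binom n2}\operatorname*{Pf}_{1-\varepsilon\le i<j\le n-1}\big([u^iv^j]\,H(u,v)\big).
$$

*Proof.* For the first expression, use $Z^{\rm II}$. By (4), $A$ contributes $(-1)^ew^{o(A)}$, where $e$ counts the even zeros on or above the diagonal. We show that $e$ is even.

The symmetric array $\phi_{ij}=p_{ij}+q_{ij}+A_{ij}-1$ equals $\pm1$ at even zeros and $0$ elsewhere. Its trace is $\sum_{i,j}A_{ij}-n=0$. Since $\sum_{i,j} p_{ij}=\sum_{i,j} q_{ij}=\binom n2$, the sum of all its entries is $2\binom n2+n-n^2=0$. Hence $\sum_{i\le j}\phi_{ij}=0$, and $e$ is even.

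For the second expression, use $\mathcal Z$ and put $x_i=-1/u_i$. Then $K(x_i,x_j)=-H(u_i,u_j)$. Define $P_H$ like $P$, with kernel $H$. As $\binom n2+\lfloor n/2\rfloor$ is even,

$$
\frac{\mathcal Z(X)}{(x_1\cdots x_n)^{n-1}}=\prod_{i<j}(w-u_i-u_j)(1-u_iu_j)\cdot\frac{P_H(u_1,\dots,u_n)}{\prod_{i<j}(u_j-u_i)}.
$$

We want the value at $u_1=\dots=u_n=0$, where the first product equals $w^{\binom n2}$.

Let $D$ be the triangular matrix sending the values $(f(u_i))_i$ to the divided differences $(f[u_1,\dots,u_i])_i$. Its determinant is $\prod_{i<j}(u_j-u_i)^{-1}$. By the rule $\operatorname{Pf}(DSD^{\mathsf T})=\det D\cdot\operatorname{Pf}S$, the last quotient is the Pfaffian obtained by applying $D$ to rows and columns $1,\dots,n$.

At the origin, entry $(i,j)$ of this Pfaffian is $[u^{i-1}v^{j-1}]H$. For odd $n$, the border of ones becomes $(1,0,\dots,0)$, and expanding along it deletes the row and column of exponent $0$. This gives the stated Pfaffian. ∎
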